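\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Running conductance and the Anderson transition in chiral power-law random banded matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak disorder phase diagram, at the origin of the spectrum, of the chiral random banded matrix with bandwidth $r_0$ and entries decaying as $|i-j|^{-\alpha}$. We prove that at any disorder the anomalous diffusion coefficient is proportional to the smoothed density of states (DoS). We also compute the DoS through order $1/r_0^2$, in closed form at $\alpha=1$. Together these results fix the two-loop renormalization group equation. For complex entries $\alpha=1$ is not critical: the conductance decreases and becomes of order one at a length $\exp(4\pi^2r_0^2)$, to leading order in the exponent. The Anderson transition lies at $1-\alpha_c\simeq1/(16\pi^2r_0^2)$, with $\nu\simeq1/[4(1-\alpha)]$, dynamical exponent $z=\alpha$ and critical DoS $|E|^{1/\alpha-1}$. For real entries the flow is reversed, and there is a stable critical phase for $\alpha$ slightly above one.
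\end{abstract}
\maketitle

\section{Introduction}

A Hamiltonian that only connects two sublattices has a spectrum symmetric about zero. The states near zero (the origin) form symmetry classes of their own \cite{SV,EM}. In these chiral classes, unlike in the Wigner--Dyson ones, interference gives singular corrections to the density of states (DoS) \cite{Gade}.

Random banded matrices (RBM) with entries decaying as $|i-j|^{-\alpha}$ allow one to study the Anderson transition at weak coupling. Without chiral symmetry the transition is at $\alpha=1$ for every bandwidth $r_0$, and $r_0$ labels a line of fixed points \cite{prbm,EM}. Lower bounds on the localization length that agree with this picture have now been proved \cite{FYY}, and the same nonlocal field theory has been derived for a singular kicked rotor \cite{CL}.

Garc\'{\i}a-Garc\'{\i}a and Takahashi \cite{GT} introduced the chiral version (chRBM) and computed its level correlations at large conductance $g$. They concluded that $\alpha=1$ is again critical, with scale invariant statistics given by the solvable model of Ref.~\cite{GV}. By adapting the short-range flow equations of Ref.~\cite{Gade}, they also predicted that $g$ stays constant at $\alpha=1$ while the DoS diverges at the origin.

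Related models have been studied at strong disorder. Bipartite chains with power-law hopping were diagonalized in Ref.~\cite{ZB}. A dynamical exponent $z=\alpha$ was found for the long-range random Ising chain \cite{JKI}. Closest to our problem, De Tomasi and Khaymovich \cite{DK} considered a power-law matrix with complex diagonal disorder. From numerics and resonance counting with a fitted threshold they found a disorder-dependent $\alpha_c$ between $1/2$ and $1$. We know of no controlled calculation of the transition line or its exponents for the chRBM.

Here we give such a calculation. Our main result is the flow of the conductance with the length scale $\xi$,
\begin{equation}
\frac{d\ln g}{d\ln\xi}=2-2\alpha+\frac{c_1}{\pi g}-\frac{c_2}{2\pi^2g^2}+\cdots,\qquad
(c_1,c_2)=\begin{cases}(0,1)&\text{complex entries},\\ (1,4)&\text{real entries},\end{cases}
\label{main}
\end{equation}
for $g\gg1$ and $|\alpha-1|\ll1$. It removes the line of fixed points, reverses the prediction of Ref.~\cite{GT} for the DoS, and locates the actual transition.

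The two inputs, Results 1 and 2 below, are proved directly for the matrix model. The passage from them to Eq.~(\ref{main}) is a perturbative renormalization group (RG) calculation, not a mathematical theorem. As usual, we interpret a flow to $g\sim1$ as localization; we do not analyze that regime.

Section~\ref{model} defines the model and relates its conductance to the DoS. Section~\ref{dos} computes the DoS. Section~\ref{rg} derives and solves the flow equation, and Sec.~\ref{app} gives applications.

\section{The chiral RBM and its conductance}
\label{model}

Let
\begin{equation}
H=\begin{pmatrix}0&C\\ C^\dagger&0\end{pmatrix},\qquad
\langle|C_{ij}|^2\rangle=S_{i-j},\qquad
S_r=\frac1{A_0}\,\frac1{1+|r/r_0|^{2\alpha}},\qquad \sum_{r\in\mathbb Z}S_r=1,
\end{equation}
with $1/2<\alpha<3/2$. The entries of the $N\times N$ matrix $C$ are independent centered Gaussians, complex or real. The complex case is the model of Ref.~\cite{GT}, up to the unit of energy. We periodize $S$ on a ring and take $N\to\infty$ first. With $\sigma=2\alpha-1$, the Fourier transform of $S$ satisfies
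\begin{equation}
\varepsilon(q)\equiv1-\hat S(q)\simeq D_0|q|^\sigma\quad(q\to0),\qquad
D_0=\frac{2r_0^{2\alpha}}{A_0}\int_0^\infty\frac{1-\cos x}{x^{2\alpha}}\,dx .
\end{equation}
For $\alpha=1$ and $r_0\gg1$, $D_0\simeq r_0$.

Write $\tau(A)=\langle\tr A\rangle/2N$ and $\|A\|_p=\tau(|A|^p)^{1/p}$. By Wick's theorem the moments $M_{2k}=\tau(H^{2k})$ converge as $N\to\infty$ and are at most $(2k-1)!!$. They therefore determine the DoS $\rho$, and polynomials are dense in $L^2(\rho)$. Define
\begin{equation}
R=\frac1{\eta+iH},\qquad m(\eta)=\tau(R)=\int\frac{\eta\,\rho(E)\,dE}{\eta^2+E^2}.
\end{equation}
Thus $m/\pi$ is the DoS at the origin smoothed on the scale $\eta$. For the semicircle law $m$ equals
\begin{equation}
m_0=\tfrac12\bigl(\sqrt{\eta^2+4}-\eta\bigr),\qquad\text{and we put}\quad t=m_0^2 .
\end{equation}

\subsection{The diffusion propagator}

Let $\hat x$ be the position operator and $A_q=e^{iq\hat x}Ae^{-iq\hat x}$. The Fourier transform of $\langle|R_{xy}|^2\rangle$ is $\Pi(q)=\tau(RR_q^\dagger)$, which is real by reflection symmetry.

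\medskip\noindent\textbf{Result 1.} \emph{For complex or real entries, every $r_0>0$ and every $\eta>0$,}
\begin{equation}
\frac{\Pi(q)}{m}=\frac1{\eta+m\,\varepsilon(q)}+o(\varepsilon(q)),\qquad q\to0 .
\label{res1}
\end{equation}

\noindent\emph{Proof.} Put $K=RR^\dagger=(\eta^2+H^2)^{-1}$, so that $\Pi(0)=\tau(K)=m/\eta$. Put $V=H_q-H$. Since $R-R_q=iRVR_q$,
\begin{equation}
2\Pi(0)-2\Pi(q)=\|R-R_q\|_2^2=\tau(KVK_qV).
\label{ward}
\end{equation}
Wick's theorem gives $\|V\|_2^2=2\varepsilon(q)$ and $\|V\|_4^4\le3\|V\|_2^4$.

Split $H=H'+H''$, where $H'$ contains the bonds of length at most $\Lambda$. Split $V=V'+V''$ in the same way, and let $K'=(\eta^2+H'^2)^{-1}$. At fixed $\Lambda$ we have $\|V'\|_2^2\le q^2\Lambda^2=o(\varepsilon)$, because $\sigma<2$. The resolvent identity gives
\[
\|K-K'\|_2\le2\eta^{-3}\|H''\|_2,\qquad \|K_q-K\|_2\le2\eta^{-3}\|V\|_2 .
\]
We use H\"older's inequality in the forms
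\[
|\tau(AVBV)|\le\|A\|_2\|B\|_\infty\|V\|_4^2,\qquad
|\tau(AV'BV)|\le\|A\|_\infty\|B\|_\infty\|V'\|_2\|V\|_2 .
\]
These yield
\begin{equation}
\tau(KVK_qV)=\tau(K'V''K'V'')+\varepsilon(q)\bigl[O(\|H''\|_2)+o(1)\bigr].
\end{equation}
Now $V''$ is independent of $K'$, and averaging over it gives
\begin{equation}
\tau(K'V''K'V'')=\sum_{|r|>\Lambda}S_r\,|e^{iqr}-1|^2\,\langle K'_{00}K'_{\bar r\bar r}\rangle ,
\label{long}
\end{equation}
where $0$ and $\bar r$ lie on opposite sublattices. The extra contraction present for real entries vanishes, since $K'$ does not connect the sublattices.

Approximate $K'$ in $\|\cdot\|_2$ by a polynomial in $H'$. By translation invariance and the symmetry between the sublattices, each diagonal entry is then approximated in mean square. Distant diagonal entries of the polynomial are independent. Hence $\langle K'_{00}K'_{\bar r\bar r}\rangle\to\tau(K')^2$ as $|r|\to\infty$.

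The weights in Eq.~(\ref{long}) sum to $2\varepsilon(1+o(1))$, and any bounded range of $r$ contributes $O(q^2)$. The sum is therefore $2\varepsilon[\tau(K')^2+o(1)]$. Letting $q\to0$ and then $\Lambda\to\infty$, we obtain
\[
\Pi(q)=m/\eta-(m/\eta)^2\varepsilon+o(\varepsilon),
\]
which is Eq.~(\ref{res1}). \hfill$\square$

\medskip
The anomalous diffusion coefficient is thus exactly $mD_0$. We define the length $\xi$ reached in the time $1/\eta$ by $\eta=mD_0\xi^{-\sigma}$. A segment of this length has level spacing $\Delta=\pi/(2m\xi)$, so its Thouless conductance is
\begin{equation}
g=\frac{\pi\eta}{\Delta}=2D_0\,m^2\,\xi^{2-2\alpha}
=2\bigl(D_0\,m^{2\alpha}\eta^{2\alpha-2}\bigr)^{1/\sigma}.
\label{g}
\end{equation}
For $m=1$ this is the conductance of the analytical sections of Ref.~\cite{GT}. Its bare value at $\alpha=1$ is $2r_0$.

Equation~(\ref{g}) has two consequences that hold at any disorder. First, at $\alpha=1$ a constant conductance is incompatible with a divergent DoS. Second, $g$ has a finite nonzero limit as $\eta\to0$ if and only if $m\simeq\text{const}\times\eta^{1/\alpha-1}$. By Karamata's Tauberian theorem, any such fixed point has
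\begin{equation}
\int_0^E\rho(E')\,dE'\propto E^{1/\alpha},\qquad \eta\propto\xi^{-\alpha},\qquad\text{that is,}\quad z=\alpha .
\label{z}
\end{equation}

\subsection{Dual representation and nonlinear $\sigma$ model}

Let $Z_n=\langle\det(\eta^2+CC^\dagger)^n\rangle$ and $f=\ln Z_n/(nN)$. Then $m=\frac12\partial_\eta f$ at $n=0$. This use of replicas is exact for the expansion in $1/\eta$, whose coefficients are polynomials in $n$.

For complex entries, write the determinant with $n$ flavors of Grassmann fields $\psi,\chi$ on the two sublattices, as in Ref.~\cite{SV}. Averaging over $C$ produces $\exp\sum S_{i-j}(\bar\psi^a_i\psi^b_i)(\bar\chi^b_j\chi^a_j)$. We decouple this with complex $n\times n$ matrices $Q_i$ of covariance $\langle Q_i^{ab}\bar Q_j^{ab}\rangle=S_{i-j}$. The Grassmann integrals then give $Z_n=\int DQ\,e^{-\mathcal A}$, with
\begin{equation}
\mathcal A=\sum_{ij}(S^{-1})_{ij}\tr Q_iQ_j^\dagger-\sum_i\tr\bigl[\ln(\eta+Q_i)+\ln(\eta+Q_i^\dagger)\bigr].
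\label{dual}
\end{equation}
The normalized Gaussian factor stands for Wick's rule, so $S$ need not be positive or invertible.

For real entries we use $\kappa=-2n$ real commuting fields $\phi,\chi$. The average produces $\exp[-\frac12\sum S_{i-j}(\phi_i\cdot\chi_j)^2]$. The same steps give the weight $e^{+\mathcal A/2}$, with $Q_i$ complex symmetric of size $\kappa\times\kappa$.

As $\eta\to0$ the saddle points of $\mathcal A$ are constant unitary matrices $U$, symmetric in the real case. Slow fluctuations have the action
\begin{equation}
F=D_0\int\frac{dq}{2\pi}\,|q|^\sigma\tr U(q)U(q)^\dagger-\eta\int dx\,\tr(U+U^\dagger).
\label{sigma}
\end{equation}
We use Eq.~(\ref{sigma}) only for RG power counting. All coefficients are computed from Eq.~(\ref{dual}), which retains the massive modes.

\section{Density of states at weak disorder}
\label{dos}

Let $s(x)\propto1/(1+|x|^{2\alpha})$ have unit integral. Define $u(x)$ and $v(x)$ by their Fourier transforms,
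\begin{equation}
\hat u=\frac{t^2\hat s^2}{1-t^2\hat s^2},\qquad \hat v=\frac{t\hat s}{1-t^2\hat s^2},
\label{uv}
\end{equation}
and set
\begin{equation}
f_1=\frac12\int\frac{dp}{2\pi}\ln(1-t^2\hat s^2),\qquad
f_2=\frac13\int(v^3-u^3)\,dx-\frac{u(0)^2}2,\qquad
f_3=\frac{1-t}{2(1+t)}\,u(0)^2 .
\end{equation}
These functions are analytic for $\re\eta>0$, where $|t|<1$, and at $\eta=\infty$.

\medskip\noindent\textbf{Result 2.} \emph{With $(c_1,c_2)$ as in Eq.~(\ref{main}), as $r_0\to\infty$,}
\begin{equation}
m=m_0+\frac{c_1}{2r_0}\,\partial_\eta f_1+\frac1{2r_0^2}\,\partial_\eta\bigl(c_2f_2-c_1^2f_3\bigr)+o(r_0^{-2})
\label{res2}
\end{equation}
\emph{holds for each coefficient of the expansion in $1/\eta$. For complex entries it also holds at every fixed $\eta$ with $\re\eta>0$. For real entries it holds at every such $\eta$ up to $o(r_0^{-1})$.}

\subsection{Loop expansion}

Substitute $Q=m_0+X/m_0$ in Eq.~(\ref{dual}). The linear terms cancel because $m_0(\eta+m_0)=1$. The constant term contributes $m_0$ to $m$, and there remains
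\begin{equation}
\sum_{ij}(tS)^{-1}_{ij}\tr X_iX_j^\dagger+\sum_i\sum_{p\ge2}\frac{(-1)^p}{p}\tr\bigl(X_i^p+X_i^{\dagger p}\bigr).
\end{equation}
For complex entries the propagators are
\[
\langle X_i^{ab}X_j^{\dagger cd}\rangle=v_{i-j}\,\delta_{ad}\delta_{bc},\qquad
\langle X_i^{ab}X_j^{cd}\rangle=\langle X_i^{\dagger ab}X_j^{\dagger cd}\rangle=-u_{i-j}\,\delta_{ad}\delta_{bc}.
\]
Here $u_r$ and $v_r$ are given by Eq.~(\ref{uv}) with $\hat S$ in place of $\hat s$. For real entries $\delta_{ad}\delta_{bc}$ is replaced by $-(\delta_{ad}\delta_{bc}+\delta_{ac}\delta_{bd})$, and each vertex is multiplied by $-1/2$.

Each propagator is $O(t)$, so finitely many graphs contribute to each order in $1/\eta$. After expansion in $t$, a graph is a sum of products of factors $S$. Summing over a spanning tree shows that a connected graph with $L$ loops is $O((\max S)^L)=O(r_0^{-L})$ per site. Hence only $L\le2$ is needed.

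The Gaussian integral has $n^2$ complex modes per site for complex entries and $\kappa(\kappa+1)/2$ for real ones. The three two-loop graphs have the following index sums, with all pairings counted:
\begin{center}
\begin{tabular}{lccc}
 & figure eight & theta & dumbbell\\ \hline
complex & $n(2n^2+1)$ & $3n(n^2+1)$ & $9n^3$\\
real & $\quad\kappa(2\kappa^2+5\kappa+5)\quad$ & $\quad6\kappa(\kappa^2+3\kappa+4)\quad$ & $\quad18\kappa(\kappa+1)^2\quad$
\end{tabular}
\end{center}
Define
\begin{equation}
(c_1,c_2)=(-n,\;n^2+1)\ \ \text{(complex)},\qquad
(c_1,c_2)=(\kappa+1,\;\kappa^2+3\kappa+4)\ \ \text{(real)}.
\label{c}
\end{equation}
In both cases the Gaussian integral and the three graphs contribute to $f$, in that order,
\begin{equation}
\frac{c_1}2\int_{-\pi}^\pi\frac{dq}{2\pi}\ln(1-t^2\hat S^2)
-\frac{c_1^2+c_2}2\,u_0^2+\frac{c_2}3\sum_r(v_r^3-u_r^3)+c_1^2u_0^2\sum_r(v_r-u_r).
\label{graphs}
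\end{equation}
The last sum equals $t/(1+t)$.

Since $s'$ has bounded variation, $\hat s(p)=O(p^{-2})$. Poisson summation then gives $\hat S(q)=\hat s(r_0q)+O(r_0^{-2})$ for $|q|\le\pi$, and $\int|\hat S|\,dq=O(1/r_0)$. So the first term of Eq.~(\ref{graphs}) is $c_1f_1/r_0+O(r_0^{-3})$, and the others sum to $(c_2f_2-c_1^2f_3)/r_0^2+o(r_0^{-2})$. Setting $n=\kappa=0$ proves the first assertion of Result 2.

\subsection{Extension to fixed $\eta$}

We use Gaussian integration by parts and the Poincar\'e inequality, in the manner of Ref.~\cite{HT}. Let $W(T)=e^{-iHT}$ and $\varphi(T)=\tau(W(T))$, so that $m$ is the Laplace transform of $\varphi$. Let $\varphi_0$ be the semicircle value of $\varphi$. Put $p=2$ for complex entries and $p=1$ for real ones.

Integration by parts gives $\varphi'=-\varphi*\varphi-h$, where $*$ is convolution on $[0,T]$ and
\begin{equation}
h(T)=\int_0^TdT'\,\frac1N\sum_{ij}S_{i-j}\operatorname{Cov}\bigl(W_{ii}(T'),W_{\bar\jmath\bar\jmath}(T-T')\bigr).
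\end{equation}
For real entries $h$ has the additional term $\int_0^TdT'\sum_jS_{j}\langle W_{\bar\jmath0}(T')W_{\bar\jmath0}(T-T')\rangle$. This is at most $T\max S$, because $W$ is unitary.

By the Poincar\'e inequality, each Fourier component $N^{-1/2}\sum_je^{iqj}W_{jj}(T)$ has variance at most $\text{const}\times T^2\max S$. Diagonalizing $S$, we bound the covariance sum by $\text{const}\times T^2\max S\int|\hat S|\,dq$. Therefore
\begin{equation}
r_0^p\,|h(T)|\le\text{const}\times(T+T^3).
\label{hb}
\end{equation}
With $\tilde h$ the Laplace transform of $h$, we also have
\begin{equation}
(m-m_0)(\eta+m+m_0)=-\tilde h(\eta),\qquad|\eta+m+m_0|\ge\re\eta .
\label{sd}
\end{equation}

Every Wick pairing absent from the semicircle law has at least $p$ loops; for complex entries the number of loops is twice the genus. So $M_{2k}$ differs from its semicircle value by at most $(2k-1)!!\,(\max S)^p$. The convergence of the moments then implies that $r_0^p(\varphi-\varphi_0)$ and its derivative converge locally uniformly. Hence $r_0^ph$ converges pointwise.

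By Eqs.~(\ref{hb}), (\ref{sd}) and dominated convergence, $r_0^p(m-m_0)$ converges on $\re\eta>0$ to an analytic function. The limit of $r_0^p(\varphi-\varphi_0)$ has the Taylor coefficients dictated by Eq.~(\ref{res2}), whose terms are analytic at infinity. The two expressions therefore agree for large $\eta$, and so for all $\re\eta>0$. This completes the proof of Result 2. \hfill$\square$

\subsection{Closed form at $\alpha=1$}

Now $\hat s=e^{-|p|}$, and the $k$-fold convolution of $s$ is $P_k(x)=k/[\pi(k^2+x^2)]$. Thus $v$ and $u$ are the sums of $t^kP_k$ over odd and even $k\ge1$, respectively. It follows that
\begin{equation}
u(0)=-\frac{\ln(1-t^2)}{2\pi},\qquad f_1=-\frac{\Li(t^2)}{4\pi}.
\end{equation}
For $f_2$ we use the elementary integral
\[
\int P_jP_kP_l\,dx=\frac{j+k+l}{\pi^2(j+k)(k+l)(l+j)}
=\frac1{2\pi^2}\sum_{\rm cyclic}\frac1{(j+k)(j+l)} .
\]
In $\int(v^3-u^3)$ the three indices have equal parity. Put $j+k=2x$ and $j+l=2y$, and do the geometric sum over $j$:
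\begin{align}
\frac{\pi^2}3\int(v^3-u^3)
&=\frac18\sum_{x,y\ge1}\frac1{xy}\sum_{j=1}^{2\min(x,y)-1}(-1)^{j+1}t^{2x+2y-j}
=\frac1{8(1+t)}\sum_{x,y\ge1}\frac{t^{2x+2y}+t^{1+2\max(x,y)}}{xy}\nonumber\\
&=\frac18\ln^2(1-t^2)+\frac{t\,\Li(t^2)}{8(1+t)} .
\end{align}
The last step uses $\sum_{x,y}w^{\max(x,y)}/(xy)=\ln^2(1-w)+\Li(w)$. The squared logarithm cancels against $u(0)^2/2$, leaving
\begin{equation}
f_2=\frac{t\,\Li(t^2)}{8\pi^2(1+t)} .
\label{dilog}
\end{equation}

As a check, $8\pi^2f_2=\eta^{-6}-7\eta^{-8}+\cdots$ predicts a correction $7/(2\pi^2r_0^2)$ to $M_8$ for complex entries. Direct enumeration gives ten pairings of genus one. Eight have weight $\int s^3=3/(8\pi^2)$ and two have weight $(\int s^2)^2=1/(4\pi^2)$. Their sum is $7/(2\pi^2)$, as required.

Put $a=1/(2\pi r_0)$ and $\lambda=\ln(1/2\eta)$. For small $\eta$ we have $1-t^2\simeq2\eta$ and $\partial_\eta\Li(t^2)\simeq-2\lambda$. Equation~(\ref{res2}) becomes
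\begin{equation}
m=1+\frac{c_1}2a\lambda-a^2\left[\frac{c_1^2}8\lambda^2+\frac{c_2-c_1^2}4\lambda+O(1)\right]+\cdots .
\label{logs}
\end{equation}
In particular, for complex entries we have proved
\begin{equation}
\lim_{\eta\to0}\ \lim_{r_0\to\infty}\ \frac{r_0^2\,[m(\eta)-m_0(\eta)]}{\ln(1/\eta)}=-\frac1{16\pi^2}.
\label{neg}
\end{equation}
The DoS is suppressed at the origin, opposite to the prediction of Ref.~\cite{GT}. The solvable model used there has a finite correction at this order, so it is not equivalent to the chRBM at order $1/g^2$. Those authors noted a divergence in the level spacing of the $\sigma$ model and removed it by unfolding. By Eq.~(\ref{g}), however, a divergent correction to the level spacing also changes $g$.

\section{Renormalization group and Anderson transition}
\label{rg}

\subsection{The flow equation}

We follow the standard treatment of long-range $\sigma$ models \cite{FMN,LR}. The loop expansion of Eq.~(\ref{sigma}) is logarithmic at $\sigma=1$. Short-distance counterterms are local and cannot change the coefficient of $|q|^\sigma$. The coupling therefore runs only through the field renormalization, which here is $m$. Result 1 is the exact counterpart of this statement.

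No second coupling is marginal. The only local invariant with one derivative, $\tr U^\dagger\partial_xU$, is a total derivative, and terms with two derivatives are irrelevant. References~\cite{GT,Tak} also include a double-trace term, which in Ref.~\cite{GT} has a kernel decaying as $r^{-2\alpha}$. But a single long bond couples two regions only through the bilinear $\tr U_iU_j^\dagger$. A long-range double-trace coupling needs two such bonds, so it decays as $r^{-4\alpha}$ and is irrelevant. Equation~(\ref{neg}) does not depend on this argument.

At $\alpha=1$ the RG scale is $\ell=\ln(\xi/2r_0)=\lambda+\ln m$. Squaring Eq.~(\ref{logs}) and substituting $\lambda=\ell(1-c_1a/2+\cdots)$ gives
\begin{equation}
\pi g=\frac{m^2}{a}=\frac1a+c_1\ell-\frac{c_2}2\,a\ell+O(a)+\cdots .
\label{run}
\end{equation}
Hence $d(\pi g)/d\ell=c_1-c_2/(2\pi g)+\cdots$. Adding the dimension $2-2\alpha$ from Eq.~(\ref{g}) gives Eq.~(\ref{main}). The coefficients $c_1,c_2$ receive relative corrections of order $\alpha-1$. For complex entries only even loop orders survive at $n=0$, so the next term is $O(g^{-4})$.

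There are two checks.
\begin{enumerate}
\item A one-parameter flow forbids a term $a\ell^2$ in Eq.~(\ref{run}). This term does cancel, for every $n$ and in both classes.
\item At $n=1$ and $\alpha=1$, Eq.~(\ref{sigma}) is the Ambegaokar--Eckern--Sch\"on action with tunneling conductance $G=2\pi g$. Equation~(\ref{c}) gives $(c_1,c_2)=(-1,2)$, so $dG/d\ell=-2-4/G$. This is the known two-loop equation of that model \cite{HZ}.
\end{enumerate}

\subsection{Complex entries}

Put $\delta=1-\alpha$. Equation~(\ref{main}) reads $dg^2/d\ell=4\delta g^2-1/\pi^2$, with $g\simeq2r_0$ at $\ell=0$. Together with Eq.~(\ref{g}) this gives
\begin{equation}
m^4=1-\frac{1-e^{-4\delta\ell}}{16\pi^2r_0^2\,\delta},
\label{eos}
\end{equation}
valid while $g\gg1$.

At $\alpha=1$ we obtain
\begin{equation}
g^2=4r_0^2-\frac{\ell}{\pi^2},\qquad
\rho(E)\simeq\frac1\pi\left[1-\frac{\ln(1/|E|)}{4\pi^2r_0^2}\right]^{1/4}.
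\label{marg}
\end{equation}
However weak the disorder, the conductance falls to order one at the length
\begin{equation}
\ln\xi_{\rm loc}=4\pi^2r_0^2+O(\ln r_0).
\end{equation}
So $\alpha=1$ lies on the insulating side of the transition.

For $0<\delta\ll1$ there is an unstable fixed point. To leading order in $\delta$,
\begin{equation}
g_c=\frac1{2\pi\sqrt{1-\alpha}},\qquad
r_c=\frac1{4\pi\sqrt{1-\alpha}},\qquad
\nu=\frac1{4(1-\alpha)} .
\label{crit}
\end{equation}
Since $g_c$ is large, the transition lies within the range of the expansion. The three cases are as follows.
\begin{itemize}
\item For $r_0>r_c$ the origin is metallic, and Eq.~(\ref{eos}) gives
\begin{equation}
\rho(0)=\frac1\pi\left(1-\frac{r_c^2}{r_0^2}\right)^{1/4}.
\label{order}
\end{equation}
\item For $r_0=r_c$, Eq.~(\ref{z}) gives $z=\alpha$ and $\rho(E)\propto|E|^{1/\alpha-1}$. These two exponents have no loop corrections.
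\item For $r_0<r_c$ the flow reaches strong coupling at $\xi_{\rm loc}\sim r_0(1-r_0^2/r_c^2)^{-\nu}$.
\end{itemize}

In a finite sample the flow stops at $\xi\sim N$. To leading order in $1/g$, the unfolded correlation functions of Refs.~\cite{GT,GV} then apply with the running value $g(N)$ in place of the bare one. They are scale invariant only on the line $r_0=r_c$. Their number variance has the asymptotic slope $\chi=1/(4\pi g)$, which at the transition takes the universal value
\begin{equation}
\chi_c\simeq\tfrac12\sqrt{1-\alpha}.
\end{equation}

\subsection{Real entries}

Here the one-loop term is positive and dominates. At $\alpha=1$,
\begin{equation}
g\simeq2r_0+\frac\ell\pi,\qquad
\rho(E)\simeq\frac1\pi\left[1+\frac{\ln(1/|E|)}{2\pi r_0}\right]^{1/2}.
\end{equation}
The flow is toward weak coupling, so the lowest levels slowly approach the statistics of the chiral orthogonal ensemble.

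For $0<\alpha-1\ll1$ there is a stable fixed point,
\begin{equation}
g_*=\frac1{2\pi(\alpha-1)}+O(1),
\end{equation}
which attracts all large bare conductances, with corrections decaying as $\xi^{-2(\alpha-1)}$. The origin is therefore critical over a whole region of the $(\alpha,r_0)$ plane in which the nonchiral model is localized. In this phase the DoS diverges as $|E|^{1/\alpha-1}$ and the lowest levels scale as $N^{-\alpha}$. This conclusion needs no assumption about strong coupling.

\section{Applications}
\label{app}

The simulations of Ref.~\cite{GT} found no size dependence at $\alpha=1$, $r_0=2$ when the size was varied by a factor of five. This agrees with Eq.~(\ref{marg}), which predicts a relative change of $g$ of only $-\ln5/(8\pi^2r_0^2)\approx-0.5\%$. For real entries with the same parameters, Eq.~(\ref{main}) predicts an increase of about ten percent. The real ensemble is thus the natural place for a numerical test.

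Reference~\cite{GT} proposed the complex chRBM as a model of the QCD Dirac operator, with $\alpha=1$ describing the restoration of chiral symmetry. Through the Banks--Casher relation \cite{BC}, $m(\eta)$ is the quenched condensate at quark mass $\eta$. Within this model the condensate disappears already at $\alpha_c<1$. It does so continuously, according to Eq.~(\ref{order}), and at the transition it scales with the mass as $\eta^{1/\alpha-1}$.

\section{Conclusion}

With long-range hopping the conductance is fixed by the square of the DoS. Chiral symmetry makes the DoS singular at the origin, and so destroys the line of fixed points at $\alpha=1$. We have proved the relation between diffusion and the DoS at all disorder strengths and computed the leading singular corrections exactly. The resulting flow gives an Anderson transition at $1-\alpha_c\simeq1/(16\pi^2r_0^2)$ for complex entries and a critical phase at $\alpha>1$ for real entries. A mathematical proof of the flow at exponentially small energies remains open, as does the question of how far in $\alpha$ the critical phase extends.

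\end{document}
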